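\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\DBM}{\mathrm{D}_{\mathrm{BM}}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dft}{def}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
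\newtheorem{remark}{Remark}

\title{Twice the Nyquist rate is the exact threshold for Gabor phase retrieval from arbitrary samples in two frequency bins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Gabor transform magnitudes sampled on arbitrary sets in two frequency bins determine all bandlimited signals (up to global phase) if both sets have Beurling--Malliavin density above twice the Nyquist rate, and fail to do so if one of them has density below it. At the critical density, we characterise uniqueness up to a bounded number of samples. For sets with bounded gaps this number is two per bin, which is optimal.
\end{abstract}

\section{Introduction}

The \emph{Gabor transform} of a signal $f \in L^2(\bbR)$ is
\[
    \calG f (x,\omega) := \sqrt[4]{2} \int_\bbR f(t) \rme^{-\pi (t-x)^2} \rme^{-2\pi\rmi t \omega} \dd t, \qquad (x,\omega) \in \bbR^2.
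\]
A set $\Gamma \subset \bbR^2$ \emph{does phase retrieval} for a class of signals if any two members of the class whose Gabor transform magnitudes coincide on $\Gamma$ differ by a unimodular constant. We ask which sets of the form
\begin{equation}\label{eq:Gamma}
    \Gamma = (\Lambda_0 \times \{\omega_0\}) \cup (\Lambda_1 \times \{\omega_1\}), \qquad \Lambda_0, \Lambda_1 \subset \bbR, \quad \omega_0 \neq \omega_1,
\end{equation}
do phase retrieval for the square-integrable signals with spectrum in $[-B,B]$. The Nyquist rate of these signals is $2B$.

For real-valued signals, Alaifari and Wellershoff \cite{AW21} proved that $\frac{1}{4B}\bbZ \times \{0\}$ suffices. Complex-valued signals were first treated with infinitely many frequency bins \cite{GL23,W21}. Wellershoff \cite{W23} then showed that \eqref{eq:Gamma} does phase retrieval when $\Lambda_0 = \Lambda_1 = \frac{1}{4B}\bbZ$. Without bandlimitedness no lattice works \cite{AW22}, although other discrete sets do \cite{CLS25,DGLT26}.

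Much less is known about necessary conditions. If both bins are sampled on the same arithmetic progression of step larger than $\frac{1}{4B}$, there are explicit trigonometric counterexamples (cf.~\cite{AW22,W25}), but these depend on the arithmetic structure. For general sets, the standard argument splits the samples into two zero sets \cite{BCE06,T11}, and it only shows that each bin needs the rate $2B$. This leaves open whether irregular sampling, or oversampling of the other bin, can lower the rate $4B$.

We prove that neither can. Let the \emph{defect} of $\Lambda \subset \bbR$ be the least number of points which have to be added to $\Lambda$ to obtain a uniqueness set for the integrable functions with spectrum in $[-2B,2B]$. Our results are as follows.
\begin{enumerate}
    \item The set \eqref{eq:Gamma} does phase retrieval if both defects are zero. Conversely, if it does phase retrieval, then each $\Lambda_j$ has defect at most twelve, and at most two if $\Lambda_j$ has bounded gaps (Theorem~\ref{thm:main}).
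    \item For arbitrary $\Lambda_0$ and $\Lambda_1$, the critical bandwidth is therefore a quarter of the smaller of their Beurling--Malliavin densities (Corollary~\ref{cor:BM}). For Schwartz signals, we obtain a condition which is both necessary and sufficient (Corollary~\ref{cor:Schwartz}).
    \item The numbers zero and two in item 1 are optimal (Theorem~\ref{thm:sharp}).
    \item The \emph{total} number of samples per unit of time can nevertheless be lowered from the $8B$ of \cite{W23} to $4B$, and no further (Corollary~\ref{cor:rate}).
\end{enumerate}

\begin{remark}
The sufficiency in item 1 follows quickly from \cite{W23}; replacing lines by uniqueness sets is a familiar step \cite{J14,GL23,W21}. The main work is in the converse, for which we write an entire function with real zeroes as a discrete Wronskian of two real functions of half the bandwidth. For polynomials, this equation belongs to the Bethe ansatz for the Heisenberg spin chain \cite{B31,PS99}. The reality of its solutions is a theorem of Mukhin, Tarasov and Varchenko \cite{MTV11}, and the variational method by which we select a solution goes back to Yang and Yang \cite{YY66}. We add estimates which do not depend on the degree and thus survive the passage to entire functions.
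\end{remark}

\subsection*{Notation}

We write $\phi(t) := \sqrt[4]{2}\rme^{-\pi t^2}$ and $\calF f(\xi) := \int_\bbR f(t) \rme^{-2\pi\rmi t\xi} \dd t$. The relation $f \sim g$ means that $f = \rme^{\rmi\alpha} g$ for some $\alpha \in \bbR$. For an entire function $F$, we set $F^*(z) := \overline{F(\overline z)}$ and call $F$ \emph{real} if $F = F^*$. The open upper half-plane is $\bbC_+$, and $\calH^p$ are its Hardy spaces, for which we refer to \cite{G07}. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constant factors. A set $\Lambda \subset \bbR$ has \emph{bounded gaps} if $\sup_{x \in \bbR} \dist(x,\Lambda) < \infty$.

\subsection*{Definitions and basic notions}

For $p \in \{1,2\}$, the \emph{Paley--Wiener space} is $\PW_B^p := \{F \in L^p(\bbR) \,;\, \supp \calF F \subset [-B,B]\}$. It consists of the entire functions of exponential type at most $2\pi B$ which are $p$-integrable on one, and then on every, horizontal line. Its elements satisfy $\abs{F(z)} \lesssim \lVert F \rVert_p \rme^{2\pi B \abs{\Im z}}$ \cite[Chapter~6]{B54}. We denote the space of Schwartz functions in $\PW_B^2$ by $\calS_B$. The defect of $\Lambda \subset \bbR$ equals
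\[
    \dft(\Lambda) := \dim \{ H \in \PW_{2B}^1 \,;\, H = 0 \text{ on } \Lambda \} \in \bbN_0 \cup \{\infty\}.
\]

The \emph{Beurling--Malliavin density} $\DBM(\Lambda)$ is the supremum of all $a \geq 0$ for which there are disjoint bounded intervals $J_n$ with
\[
    \#(\Lambda \cap J_n) \geq a \abs{J_n} \quad \text{and} \quad \sum_n \frac{\abs{J_n}^2}{1 + \dist(0,J_n)^2} = \infty.
\]
We set $\DBM(\Lambda) = \infty$ if $\Lambda$ has a finite accumulation point. The Beurling--Malliavin theorem \cite{BM67} states that some non-zero function in $\PW_b^2$ vanishes on $\Lambda$ if $\DBM(\Lambda) < 2b$, and that none does if $\DBM(\Lambda) > 2b$.

Throughout, $\tau := \abs{\omega_1 - \omega_0}$. The \emph{discrete Wronskian} of two entire functions is
\[
    W[A,C](z) := \frac{A(z - \rmi\tau) C(z + \rmi\tau) - A(z + \rmi\tau) C(z - \rmi\tau)}{2\rmi\tau}.
\]
If $A$ and $C$ are real, then $\abs{A + \rmi C} = \abs{A - \rmi C}$ on $\bbR$ and
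\begin{equation}\label{eq:W}
    \abs{(A + \rmi C)(x + \rmi\tau)}^2 - \abs{(A - \rmi C)(x + \rmi\tau)}^2 = -4\tau W[A,C](x), \qquad x \in \bbR.
\end{equation}

\section{Preliminaries}

We want to construct counterexamples to phase retrieval whenever $\Lambda_1$ has large defect. This takes four steps.
\begin{enumerate}
    \item We restate the problem in terms of the moduli of Paley--Wiener functions on two horizontal lines. By \eqref{eq:W}, it is then enough to make a discrete Wronskian vanish on $\Lambda_1$.
    \item Among the functions $H \in \PW_{2B}^1$ which vanish on $\Lambda_1$, we find one with real zeroes only.
    \item We solve the Bethe equations associated with a polynomial approximation of $H$ and bound the argument of the resulting rational function.
    \item We use this bound to pass to the limit and to control the growth of the solution.
\end{enumerate}

We begin with item 1.

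\begin{lemma}\label{lem:reduction}
A set $\Gamma \subset \bbR^2$ does phase retrieval for $\PW_B^2$ if and only if all $F,G \in \PW_B^2$ with $\abs{F} = \abs{G}$ on $\{x - \rmi\omega \,;\, (x,\omega) \in \Gamma\}$ satisfy $F \sim G$. For $\Gamma$ as in \eqref{eq:Gamma}, this subset of $\bbC$ may be replaced by $\Lambda_0 \cup (\Lambda_1 + \rmi\tau)$. The same holds with $\calS_B$ in place of $\PW_B^2$.
\end{lemma}

\begin{proof}
The map $f \mapsto F := \calF^{-1}(\phi \cdot \calF f)$ is a linear bijection of $\PW_B^2$, and of $\calS_B$. Plancherel's theorem and the identity $\phi(\xi - \omega) = \phi(\xi) \rme^{2\pi\xi\omega - \pi\omega^2}$ give
\[
    \abs{\calG f(x,\omega)} = \abs{\int_{-B}^B \calF f(\xi) \phi(\xi - \omega) \rme^{2\pi\rmi x\xi} \dd\xi} = \rme^{-\pi\omega^2} \abs{F(x - \rmi\omega)}.
\]
For the second claim, note that both spaces are invariant under complex translations and under $F \mapsto F^*$.
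\end{proof}

Given $F,G \in \PW_B^2$ and $y \in \bbR$, we put
\begin{equation}\label{eq:Delta}
    \Delta_y(z) := F(z + \rmi y) F^*(z - \rmi y) - G(z + \rmi y) G^*(z - \rmi y).
\end{equation}
Then $\Delta_y \in \PW_{2B}^1$, and $\Delta_y(x) = \abs{F(x + \rmi y)}^2 - \abs{G(x + \rmi y)}^2$ for real $x$. Through Lemma~\ref{lem:reduction}, the result of \cite{W23} gives the following.

\begin{theorem}[{cf.~\cite[Theorem~5]{W23}}]\label{thm:W}
Let $B,\tau > 0$ and $F,G \in \PW_B^2$. If $\Delta_0 = \Delta_\tau = 0$, then $F \sim G$.
\end{theorem}

Item 2 is settled by a classical extremal argument.

\begin{lemma}\label{lem:real}
Let $w : \bbR \to [1,\infty)$ be continuous. Suppose that a non-zero $H \in \PW_{2B}^1$ vanishes on $\Lambda \subset \bbR$ and satisfies $\int_\bbR w\abs{H} < \infty$. Then there is a function with the same properties which is real and has only real zeroes.
\end{lemma}

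\begin{proof}
We may assume that $H(x_0) = 1$ for some $x_0 \in \bbR$ and, replacing $H$ by $(H + H^*)/2$, that $H$ is real. By Montel's theorem and Fatou's lemma, $\int w \abs{H}$ attains its minimum over the real $H \in \PW_{2B}^1$ which vanish on $\Lambda$ and equal one at $x_0$. If a minimiser $H$ had a zero $\zeta \notin \bbR$, then
\[
    H(z) \left( 1 - \delta \frac{(z - x_0)^2}{(z - \zeta)(z - \overline\zeta)} \right)
\]
would be a competitor with a smaller integral for small $\delta > 0$.
\end{proof}

We turn to item 3. The last assertion of the next lemma is the source of our uniform estimates.

\begin{lemma}\label{lem:Bethe}
Let $P$ be a monic polynomial of degree $2M \geq 2$ with only real zeroes. Then there are real numbers $t_1 < \dots < t_M$ and $r_1,\dots,r_M > 0$ such that
\begin{equation}\label{eq:R}
    R(z) := \frac{P(z)}{\prod_{k=1}^M ((z - t_k)^2 + \tau^2)} = 1 - \sum_{k=1}^M \frac{r_k}{(z - t_k)^2 + \tau^2}.
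\end{equation}
Moreover, $R(z + \rmi\tau) \notin (-\infty,0]$ for $z \in \bbC_+$.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_{2M}$ be the zeroes of $P$, let $\Theta_a(x) := \int_0^x \arctan(u/a) \dd u$, and consider
\[
    S(t) := \sum_{k,j} \Theta_\tau(t_k - \lambda_j) - \sum_{k<l} \Theta_{2\tau}(t_k - t_l) - \pi \sum_k \Big( k - \frac{M+1}{2} \Big) t_k, \qquad t \in \bbR^M.
\]
The function $\Theta_a$ is even, is at most $\pi\abs{x}/2$ and is asymptotic to $\pi\abs{x}/2$. So the first term of $S$ is at least $(\pi M - 1)\sum_k \abs{t_k} - O(1)$, while each of the other two is at most $\frac\pi2 (M-1) \sum_k \abs{t_k}$ in modulus. Hence $S$ tends to infinity with $\abs{t}$ and has a minimiser $t$. We have $t_1 \leq \dots \leq t_M$, since exchanging an inverted pair decreases $S$. The vanishing of the gradient gives the Bethe equations
\begin{equation}\label{eq:Bethe}
    Z(t_k) = \pi \Big( k - \frac{M+1}{2} \Big), \quad \text{where} \quad Z(x) := \sum_j \arctan\frac{x - \lambda_j}{\tau} - \sum_l \arctan\frac{x - t_l}{2\tau}.
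\end{equation}
In particular, the $t_k$ are distinct.

Define $R$ as the quotient in \eqref{eq:R}. With all arguments taken in $[0,\pi]$, the function
\[
    \theta(z) := \sum_j \arg(z + \rmi\tau - \lambda_j) - \sum_l \big( \arg(z + 2\rmi\tau - t_l) + \arg(z - t_l) \big)
\]
is a bounded harmonic branch of $\arg R(z + \rmi\tau)$ on $\bbC_+$. At real points other than the $t_l$, it equals
\[
    \theta(x) = \frac{\pi M}{2} - Z(x) - \pi \#\{l \,;\, t_l > x\}.
\]
By \eqref{eq:Bethe}, its one-sided limits are $\theta(t_k \pm) = \pm\pi/2$. The residue of $R$ at the simple pole $t_k + \rmi\tau$ is therefore $\rmi r_k/(2\tau)$ for some $r_k > 0$. Since $R$ is real on $\bbR$ and $R(\infty) = 1$, the expansion \eqref{eq:R} follows.

The expansion shows that
\[
    \Im R(x + \rmi\tau) = \sum_k \frac{2\tau r_k}{(x - t_k)((x - t_k)^2 + 4\tau^2)}.
\]
This function decreases strictly on $(t_k,t_{k+1})$, so $\theta$ lies in $\pi\bbZ$ at no more than one point of that interval. As $\theta$ passes continuously from $\pi/2$ to $-\pi/2$, it takes the value $0$ there and hence never the values $\pm\pi$. On $(-\infty,t_1)$ and $(t_M,\infty)$, the imaginary part does not vanish at all. Thus $\abs{\theta} < \pi$ on $\bbR \setminus \{t_1,\dots,t_M\}$ and, by Poisson's formula, on $\bbC_+$.
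\end{proof}

For item 4, we recall a consequence of the Schwarz--Pick lemma. Let $u$ map $\bbC_+$ holomorphically into an open half-plane with the origin on its boundary. The hyperbolic metric of such a half-plane dominates $\abs{\mathrm{d}\zeta}/\abs{\zeta}$, so $\abs{\log\abs{u(z)/u(z_0)}}$ is at most the hyperbolic distance from $z$ to $z_0$. Therefore,
\begin{equation}\label{eq:Pick}
    \frac{1}{\kappa(z)} \leq \abs{\frac{u(z)}{u(z_0)}} \leq \kappa(z), \qquad \kappa(z) := \frac{\abs{z - \overline{z_0}}^2}{\Im z \, \Im z_0}, \qquad z,z_0 \in \bbC_+.
\end{equation}

\begin{proposition}\label{prop:factor}
Let $H \in \PW_{2B}^1$ be a non-zero real function with only real zeroes. Put $N = 2$ if its zero set has bounded gaps and $N = 12$ otherwise. Then there are $y_0 > 0$ and linearly independent real entire functions $A,C$ of exponential type at most $2\pi B$ such that $W[A,C]$ is a constant multiple of $H$ and
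\begin{equation}\label{eq:growth}
    \abs{A(z)}^2 + \abs{C(z)}^2 \lesssim \abs{z}^N \abs{H(z + \rmi\tau)}, \qquad \Im z = y_0.
\end{equation}
\end{proposition}

\begin{proof}
Being integrable and of exponential type, $H$ has infinitely many zeroes. After a real translation, $H(0) = 0$. As $H$ is real and of Cartwright class, it is the locally uniform limit of the products $c z^\nu \prod_{0 < \abs{\lambda} \leq n} (1 - z/\lambda)$ over its zeroes \cite[Lecture~17]{L96}. We drop a zero of largest modulus whenever the degree is odd. For large $n$, this gives polynomials $H_n \to H$ of even degree with $H_n(0) = 0$. Let $P$ be the monic multiple of $H_n$. A zero of $H$ is either a zero of $P$ or lies outside the convex hull of the zeroes of $P$, so
\begin{equation}\label{eq:positive}
    P(\lambda) \geq 0 \quad \text{whenever } H(\lambda) = 0.
\end{equation}

Apply Lemma~\ref{lem:Bethe} and, suppressing the dependence on $n$, set
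\[
    Q(z) := \prod_k (z - t_k), \qquad m(z) := \sum_k \frac{r_k}{(t_k^2 + \tau^2)(z - t_k)}, \qquad \psi(z) := (z^2 + \tau^2) m(z).
\]
Since $R(0) = 0$, we have $\sum_k r_k/(t_k^2 + \tau^2) = 1$ and thus
\begin{equation}\label{eq:psi}
    \psi(z) = z + \sum_k r_k \Big( \frac{1}{z - t_k} + \frac{t_k}{t_k^2 + \tau^2} \Big).
\end{equation}
It follows that $\psi(z + \rmi\tau) - \psi(z - \rmi\tau) = 2\rmi\tau R(z)$, which means that $W[Q,\psi Q] = P$.

Fix $y_0 \geq 2\tau$ independently of $n$ and let $z_0 := \rmi y_0$. Let $A_n$ be the positive multiple of $Q$ with $\abs{A_n(z_0) A_n(z_0 + 2\rmi\tau)} = 1$, and put
\[
    D_n := \frac{m A_n}{\abs{m(z_0)}}, \qquad C_n := (z^2 + \tau^2) D_n.
\]
Then $W[A_n,C_n]$ is a multiple of $H_n$. Because $-m$ maps $\bbC_+$ into itself, $D_n$ is, like $A_n$, a real polynomial with only real zeroes. The moduli of both are therefore non-decreasing functions of $\abs{\Im z}$ on each vertical line. By \eqref{eq:R}, we get
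\begin{equation}\label{eq:An}
    \abs{A_n(z)}^2 \leq \abs{A_n(z) A_n(z + 2\rmi\tau)} = \abs{\frac{H_n(z + \rmi\tau)}{H_n(z_0 + \rmi\tau)}} \abs{\frac{R(z_0 + \rmi\tau)}{R(z + \rmi\tau)}}, \qquad z \in \bbC_+.
\end{equation}
We may apply \eqref{eq:Pick} to $m$ and, by Lemma~\ref{lem:Bethe}, to the principal square root of $R(\cdot + \rmi\tau)$. Since $H_n(z_0 + \rmi\tau) \to H(z_0 + \rmi\tau) \neq 0$, we obtain
\begin{equation}\label{eq:uniform}
    \abs{A_n(z)}^2 \lesssim \kappa(z)^2 \abs{H_n(z + \rmi\tau)}, \qquad \abs{D_n(z)} \leq \kappa(z) \abs{A_n(z)}, \qquad z \in \bbC_+,
\end{equation}
uniformly in $n$. By monotonicity on vertical lines, both sequences are locally bounded on all of $\bbC$.

Along a subsequence, $A_n$, $D_n$ and $C_n$ thus converge to real entire functions $A$, $D$ and $C = (z^2 + \tau^2)D$, and $W[A,C]$ is a multiple of $H$. The normalisation gives $\abs{A(z_0)} = \abs{D(z_0)} \neq 0$. By Hurwitz's theorem $A(\rmi\tau) \neq 0$, whereas $C(\rmi\tau) = 0$. Hence $A$ and $C$ are linearly independent. For $\Im z \geq y_0$ we have $\kappa(z) \lesssim \abs{z}^2$, and \eqref{eq:uniform} yields
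\[
    \abs{A(z)}^2 \lesssim \abs{z}^4 \abs{H(z + \rmi\tau)}, \qquad \abs{D(z)}^2 \lesssim \abs{z}^8 \abs{H(z + \rmi\tau)}.
\]
This proves \eqref{eq:growth} with $N = 12$. Together with symmetry and monotonicity on vertical lines, it also shows that $A$ and $C$ have type at most $2\pi B$.

Suppose finally that every real number is within distance $\ell$ of a zero of $H$. Let $U(z) := \sum_k r_k \abs{z - t_k}^{-2}$. By \eqref{eq:R} and \eqref{eq:positive}, $U(\lambda + \rmi\tau) \leq 1$ at all zeroes $\lambda$ of $H$. Consequently, $U \leq K := (1 + \ell/\tau)^2$ on $\bbR + \rmi\tau$. The function $U(z) \Im z$ is bounded and harmonic above this line, so it is at most $K\tau$ there. We choose $y_0 := 2K\tau$. On the line $\Im z = y_0$, we then have $U \leq 1/2$, and \eqref{eq:R} and \eqref{eq:psi} give
\[
    \abs{R(z + \rmi\tau) - 1} \leq \tfrac12, \qquad \abs{\psi'(z) - 1} \leq \tfrac12, \qquad \Im\psi(z_0) = y_0 (1 - U(z_0)) \geq \tfrac12 y_0.
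\]
On this line, the last factor in \eqref{eq:An} is therefore at most $3$, and
\[
    \abs{C_n(z)} = \abs{z_0^2 + \tau^2} \abs{\frac{\psi(z)}{\psi(z_0)}} \abs{A_n(z)} \leq y_0^2 \Big( 1 + \frac{3\abs{\Re z}}{y_0} \Big) \abs{A_n(z)}.
\]
Passing to the limit proves \eqref{eq:growth} with $N = 2$.
\end{proof}

\section{The main result}

Up to a bounded number of samples, phase retrieval in two bins turns out to be equivalent to linear uniqueness at twice the bandwidth in each bin separately.

\begin{theorem}[Main result]\label{thm:main}
Let $B > 0$, let $\omega_0 \neq \omega_1$, let $\Lambda_0,\Lambda_1 \subset \bbR$ be arbitrary and let $\Gamma$ be given by \eqref{eq:Gamma}.
\begin{enumerate}
    \item If $\dft(\Lambda_0) = \dft(\Lambda_1) = 0$, then $\Gamma$ does phase retrieval for $\PW_B^2$.
    \item If $\Gamma$ does phase retrieval for $\PW_B^2$, then $\dft(\Lambda_j) \leq 12$ for $j = 0,1$. If in addition $\Lambda_j$ has bounded gaps, then $\dft(\Lambda_j) \leq 2$.
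\end{enumerate}
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:reduction}. If $\abs{F} = \abs{G}$ on $\Lambda_0 \cup (\Lambda_1 + \rmi\tau)$, then $\Delta_0$ vanishes on $\Lambda_0$ and $\Delta_\tau$ vanishes on $\Lambda_1$. Item 1 thus follows from Theorem~\ref{thm:W}.

For item 2, we may take $j = 1$ by symmetry. Let $N = 2$ if $\Lambda_1$ has bounded gaps and $N = 12$ otherwise, and suppose that $\dft(\Lambda_1) > N$. Then some non-zero function in $\PW_{2B}^1$ vanishes on $\Lambda_1$ and has a zero of order at least $N$ at $\rmi$. We divide it by $(z - \rmi)^N$ and apply Lemma~\ref{lem:real} with $w(x) = (1 + \abs{x})^N$. This yields a non-zero real $H$ with only real zeroes which vanishes on $\Lambda_1$ and satisfies $z^N H \in \PW_{2B}^1$.

Let $A$ and $C$ be given by Proposition~\ref{prop:factor}. The right-hand side of \eqref{eq:growth} is integrable, so $A,C \in \PW_B^2$. The functions $F := A + \rmi C$ and $G := A - \rmi C$ are linearly independent. By \eqref{eq:W}, their moduli agree on $\bbR \cup (\Lambda_1 + \rmi\tau)$. Hence $\Gamma$ does not do phase retrieval.
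\end{proof}

A finite defect has no effect on densities, so we obtain the exact threshold.

\begin{corollary}\label{cor:BM}
The set \eqref{eq:Gamma} does phase retrieval for $\PW_B^2$ if $\min_j \DBM(\Lambda_j) > 4B$, and does not if $\min_j \DBM(\Lambda_j) < 4B$.
\end{corollary}

\begin{proof}
In the first case both defects vanish, since $\PW_{2B}^1 \subset \PW_{2B}^2$. In the second case, there are $j$ and $b < 2B$ such that some non-zero $H \in \PW_b^2$ vanishes on $\Lambda_j$. The products of $H$ with elements of $\calS_{2B - b}$ show that $\dft(\Lambda_j) = \infty$.
\end{proof}

\begin{remark}
In particular, two arithmetic progressions $\Lambda_j = \alpha_j\bbZ + \beta_j$ with $\alpha_j > 0$ give phase retrieval exactly when $\alpha_0,\alpha_1 \leq \frac{1}{4B}$. Moreover, the counterexamples above satisfy $G = F^*$, so their moduli also agree on $\Lambda_1 - \rmi\tau$. Hence the threshold for three equally spaced bins, $\Lambda \times \{\omega_0 - \tau, \omega_0, \omega_0 + \tau\}$, is still $\DBM(\Lambda) = 4B$.
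\end{remark}

For rapidly decreasing signals, the discrepancy of finitely many samples disappears.

\begin{corollary}\label{cor:Schwartz}
The set \eqref{eq:Gamma} does phase retrieval for $\calS_B$ if and only if neither $\Lambda_0$ nor $\Lambda_1$ is contained in the zero set of a non-zero function in $\calS_{2B}$.
\end{corollary}

\begin{proof}
If $F,G \in \calS_B$, then $\Delta_0,\Delta_\tau \in \calS_{2B}$, so the condition is sufficient by Theorem~\ref{thm:W}. Conversely, let a non-zero $H \in \calS_{2B}$ vanish on $\Lambda_1$, say. Choose $c_k > 0$ so small that $w(x) := 1 + \sum_{k \geq 1} c_k \abs{x}^k$ is finite and $\int w\abs{H} < \infty$. Lemma~\ref{lem:real} and Proposition~\ref{prop:factor} give $A$ and $C$ with $z^k A, z^k C \in \PW_B^2$ for all $k$. Their Fourier transforms are smooth, so $A \pm \rmi C$ is a counterexample in $\calS_B$.
\end{proof}

Although each bin needs density $4B$, the two bins need not be sampled during the same period of time. We define the \emph{total rate} of a set $\Gamma \subset \bbR^2$ as
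\[
    \limsup_{r \to \infty} \, \sup_{x \in \bbR} \frac{\#\big(\Gamma \cap ([x,x+r] \times \bbR)\big)}{r}.
\]
The next result combines one-sided sampling, which is used for two windows in \cite{CLSZ26}, with the splitting argument of \cite{BCE06,T11}.

\begin{corollary}\label{cor:rate}
Let $x_n := \frac{n}{4B} \big( 1 - \frac{1}{\log(n+8)} \big)$. The set $\{(-x_n,\omega_0), (x_n,\omega_1) \,;\, n \geq 1\}$ has total rate $4B$ and does phase retrieval for $\PW_B^2$. No subset of a horizontal strip with total rate below $4B$ does phase retrieval for $\PW_B^2$.
\end{corollary}

\begin{proof}
The rate is $4B$ because $x_{n+1} - x_n \to \frac{1}{4B}$. If a non-zero $H \in \PW_{2B}^1$ vanished at all $x_n$, Carleman's formula in the right half-plane \cite[Chapter~1]{B54} and the bound $\abs{H(z)} \lesssim \rme^{4\pi B\abs{\Im z}}$ would give
\[
    \sum_{x_n < r} \Big( \frac{1}{x_n} - \frac{x_n}{r^2} \Big) \leq 4B \log r + O(1).
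\]
But the left-hand side is at least $4B(\log r + \log\log r) - O(1)$. So $\{x_n\}$ and $\{-x_n\}$ have defect zero, and Theorem~\ref{thm:main} applies.

Now let $\Gamma$ lie in a strip and have total rate below $4B$. Order the points $x - \rmi\omega$, $(x,\omega) \in \Gamma$, by their real parts and split them alternately into two sets. There are $a < 2B$ and $r > 0$ with $ar \in \bbN$ such that each set has at most $ar$ points with real part in any interval of length $r$. By adding points, we extend each set to a sequence $(z_n)_{n \in \bbZ}$ with $\sup_n \abs{z_n - n/a} < \infty$. After a translation, no $z_n$ is zero. For $\abs{\Im z} \geq 1$,
\[
    \sum_{n \neq 0} \abs{\frac{1 - z/z_n}{1 - az/n} - 1} \lesssim \sum_{n \neq 0} \frac{\abs{z}}{\abs{n}\abs{z - n/a}} \lesssim \log(2 + \abs{z}).
\]
Comparison with $\sin(\pi a z)$ and the Phragm\'en--Lindel\"of principle show that the product $(z - z_0)\prod_{n \geq 1} (1 - z/z_n)(1 - z/z_{-n})$ is bounded by a polynomial in $\abs{z}$ times $\rme^{\pi a \abs{\Im z}}$. Multiplying by a non-zero element of $\calS_{B - a/2}$, we obtain non-zero functions $F_1,F_2 \in \PW_B^2$, each vanishing on one of the two sets. If they are linearly independent, $F_1 \pm F_2$ is a counterexample. Otherwise $F_1$ vanishes on both sets and cannot be distinguished from zero.
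\end{proof}

\section{Sharpness of the main result}

For sets with bounded gaps, Theorem~\ref{thm:main} decides the problem unless the larger of the two defects is one or two. We now show that neither of its bounds can be moved.

\begin{theorem}\label{thm:sharp}
Let $B > 0$ and $\omega_0 \neq \omega_1$.
\begin{enumerate}
    \item There is a set $\Lambda$ with bounded gaps and defect one such that $\Lambda \times \{\omega_0,\omega_1\}$ does not do phase retrieval for $\PW_B^2$.
    \item There is a set $\Lambda$ with bounded gaps and defect two such that $(\frac{1}{4B}\bbZ \times \{\omega_0\}) \cup (\Lambda \times \{\omega_1\})$ does phase retrieval for $\PW_B^2$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:reduction} and a dilation of $\bbC$, we may assume in this section that $B = 1/4$, with $\tau > 0$ arbitrary. Item 1 has an explicit example. Item 2 needs some preparation, starting with two facts about $\calH^2$.

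\begin{lemma}\label{lem:edge}
If $F,G \in \PW_{1/4}^2$ and $\Delta_0 = 0$, then $\Delta_\tau(\rmi y) = o(y^{-2}\rme^{\pi y})$ as $y \to +\infty$.
\end{lemma}

\begin{proof}
Let $f,\tilde f,g,\tilde g \in \calH^2$ be the products of $\rme^{\rmi\pi z/2}$ with $F,F^*,G,G^*$. Since $f\tilde f = g\tilde g$,
\[
    \rme^{\rmi\pi z}\Delta_\tau(z) = \big( f(z + \rmi\tau) - f(z - \rmi\tau) \big) \tilde f(z - \rmi\tau) - \big( g(z + \rmi\tau) - g(z - \rmi\tau) \big) \tilde g(z - \rmi\tau).
\]
It remains to use that $u(\rmi y) = o(y^{-1/2})$ and $u'(\rmi y) = o(y^{-3/2})$ for every $u \in \calH^2$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $(g_n)$ be bounded in $\calH^2$ and converge locally uniformly in $\bbC_+$ to a non-zero function. For every bounded interval $J$ and every $\delta > 0$, there is an $s > 0$ such that the set $\{x \in J \,;\, \inf_{0 < y \leq 1} \abs{g_n(x + \rmi y)} < s\}$ has measure less than $\delta$ for all large $n$.
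\end{lemma}

\begin{proof}
Let $z_k = x_k + \rmi y_k$ be the zeroes of $g_n$ in $\bbC_+$. For $z = x + \rmi y$, the canonical factorisation gives
\[
    -\log\abs{g_n(z)} \leq \beta y + \int_\bbR \frac{y \dd\sigma(t)}{\abs{z - t}^2} + \sum_k \frac{2 y y_k}{\abs{z - z_k}^2},
\]
where $\beta \geq 0$ and the positive measure $\sigma$ comes from $\log^-\abs{g_n}$ and the singular factor. Evaluating the factorisation at a point where the limit does not vanish shows that $\beta$, $\int (1 + t^2)^{-1} \dd\sigma$ and $\sum_k y_k/(1 + \abs{z_k}^2)$ are bounded uniformly for large $n$.

Fix a disc containing the $1$-neighbourhood of $J + \rmi[0,1]$. On $J + \rmi(0,1]$, the term $\beta y$, the mass outside the disc and the zeroes outside the disc contribute $O(1)$. The zeroes inside satisfy $\sum y_k = O(1)$. For a small fixed $\vartheta > 0$, the corresponding intervals $\abs{x - x_k} < \vartheta y_k$ thus have total length below $\delta/2$. For $x$ outside these intervals, $\abs{z - x_k} \leq (1 + 1/\vartheta)\abs{z - z_k}$. There, $-\log\abs{g_n(z)}$ is at most $O(1)$ plus the Poisson integral of a positive measure of uniformly bounded mass. The weak-type inequality for the Poisson maximal function finishes the proof.
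\end{proof}

Our set of defect two arises from $\bbZ$ by deleting $\pm 1$ and moving the points $\pm 2^j$. Call a sequence $\epsilon = (\epsilon_j)_{j \geq 1}$ of irrational numbers \emph{admissible} if $0 < \epsilon_j < 1/j$. We put $b_j := 2^j(1 + \epsilon_j)$ and
\[
    H_\epsilon(z) := \frac{\sin \pi z}{z^2 - 1} \, \Pi(z), \qquad \Pi(z) := \prod_{j \geq 1} \frac{1 - z^2/b_j^2}{1 - z^2/4^j}, \qquad L_n := \prod_{j=1}^n (1 + \epsilon_j)^{-2} \geq \frac{1}{(n+1)^2}.
\]
The function $H_\epsilon$ is entire, real and odd. Its zeroes are real and simple, and they form a set $\Lambda_\epsilon$ with bounded gaps. We have
\[
    \frac{\Pi(2^n z)}{L_n} = \prod_{j \leq n} \frac{z^2 - 4^{j-n}(1 + \epsilon_j)^2}{z^2 - 4^{j-n}} \prod_{j > n} \frac{1 - 4^{n-j}(1 + \epsilon_j)^{-2} z^2}{1 - 4^{n-j} z^2}.
\]
Let $\Sigma := \{0\} \cup \{\pm 2^k \,;\, k \in \bbZ\}$. On a compact subset of $\bbC \setminus \Sigma$, the $j$-th factor is $1 + O(4^{-\abs{j-n}}/j)$. Hence
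\begin{equation}\label{eq:Pi}
    \Pi(2^n z)/L_n \to 1 \quad \text{locally uniformly on } \bbC \setminus \Sigma, \text{ uniformly in admissible } \epsilon.
\end{equation}

\begin{lemma}\label{lem:defect}
If $\sum_n L_n < \infty$, then the functions in $\PW_{1/2}^1$ which vanish on $\Lambda_\epsilon$ are exactly the linear combinations of $H_\epsilon$ and $zH_\epsilon$.
\end{lemma}

\begin{proof}
On the annulus $3/4 \leq \abs{z} \leq 3/2$, the above estimate of the factors holds for all $j \neq n$, and the $n$-th factor is $1 + O(1/(n\abs{z^2 - 1}))$. Consequently,
\[
    \abs{H_\epsilon(z)} \lesssim \frac{L_n}{4^n} \Big( 1 + \frac{2^n}{n(1 + \abs{z - 2^n})} \Big) \rme^{\pi\abs{\Im z}}, \qquad \frac34 \leq \frac{\abs{z}}{2^n} \leq \frac32, \quad \Re z \geq 0.
\]
So $H_\epsilon$ has type at most $\pi$, and the integral of $\abs{x H_\epsilon(x)}$ over the real points of this region is $O(L_n)$. Thus $H_\epsilon, zH_\epsilon \in \PW_{1/2}^1$.

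Conversely, let $H \in \PW_{1/2}^1$ vanish on $\Lambda_\epsilon$. By \eqref{eq:Pi}, the entire function $H/H_\epsilon$ is $O(n^2 4^n)$ on the circles $\abs{z} = 3 \cdot 2^{n-1} + 1/2$. It is therefore a polynomial of degree at most two. Degree two is impossible, because \eqref{eq:Pi} and $2^n L_n \to \infty$ show that $x^2 H_\epsilon$ is not integrable.
\end{proof}

We will choose $\epsilon$ so that $H_\epsilon$ is not the discrete Wronskian of two real Paley--Wiener functions. Let $q(z) := z^{1/4}(z + \rmi)^{-1/2}$, which is holomorphic and bounded by one on $\bbC_+$. For a pair $V = (A,C)$ of real functions in $\PW_{1/4}^2$, we measure the energy at scale $2^n$ by
\[
    I_n(V) := \int_\bbR \abs{V(x + \rmi\tau)}^2 \abs{q(2^{-n}x)}^2 \dd x.
\]
Since $\sum_n \abs{q(2^{-n}x)}^2$ is bounded on $\bbR$, we have
\begin{equation}\label{eq:energy}
    \sum_{n \geq 1} I_n(V) < \infty.
\end{equation}

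\begin{lemma}\label{lem:blowdown}
Let $\mu_n \in [0,\infty]$ be the infimum of $I_n(V)/L_n$ over all admissible $\epsilon$ and all pairs $V = (A,C)$ as above with $W[A,C] = H_\epsilon$. Then $\mu_n \to \infty$.
\end{lemma}

\begin{proof}
Suppose not. Along a sequence of integers $n \to \infty$, there are then $\epsilon$ and $V$, both depending on $n$, for which $I_n(V)/L_n$ stays bounded. Put $X := 2^n$, $\eta := 2\tau/X$ and
\[
    v_n(z) := (X/L_n)^{1/2} \rme^{\rmi\pi Xz/2} V(Xz + \rmi\tau).
\]
The components of $qv_n$ lie in $\calH^2$, and $\lVert qv_n \rVert_2^2 = I_n(V)/L_n$. After passing to a subsequence, $v_n \to v = (a,c)$ locally uniformly on $\bbC_+$, with $qa,qc \in \calH^2$. The equation $W[A,C] = H_\epsilon$ and the reality of $V$ give
\begin{align}
    \det\big( v_n(z), v_n(z + \rmi\eta) \big) &= \rmi\eta X^2 L_n^{-1} \rme^{\rmi\pi Xz - \pi\tau} H_\epsilon(Xz + 2\rmi\tau), \label{eq:det1} \\
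    \det\big( \overline{v_n(x)}, v_n(x) \big) &= \rmi\eta X^2 L_n^{-1} H_\epsilon(Xx), \qquad x \in \bbR. \label{eq:det2}
\end{align}
We divide \eqref{eq:det1} by $\rmi\eta$ and use \eqref{eq:Pi} to find $ac' - a'c = \gamma z^{-2}$, where $\gamma := \frac{\rmi}{2}\rme^{\pi\tau}$. Thus $a \neq 0$, and the meromorphic function $\Phi := c/a$ satisfies
\begin{equation}\label{eq:Phi}
    \Phi' = \gamma/(za)^2.
\end{equation}
Both $\Phi$ and $\Phi'$ have finite non-tangential limits almost everywhere on $\bbR$, since $a$ has non-zero ones.

We first show that the boundary values of $\Phi$ are real. Fix a compact interval $J \subset \bbR \setminus \Sigma$. By \eqref{eq:Pi}, the determinants \eqref{eq:det1} and \eqref{eq:det2} are $O(\eta)$ on $J + \rmi[0,1]$ and on $J$, respectively. Apply Lemma~\ref{lem:lower} to the first components of $qv_n$, and then Fatou's lemma to the exceptional sets. For almost every $x \in J$, this gives an $s > 0$ and infinitely many $n$ such that $\abs{v_n(x + \rmi y)} \geq s$ for all $y \in [0,1]$. Let $\chi(u,u') := \abs{\det(u,u')}/(\abs{u}\abs{u'})$ be the chordal metric on the complex projective line. For these $n$ and for integers $0 \leq k \leq 1/\eta$, the triangle inequality yields
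\[
    \chi\big( v_n(x + \rmi k\eta), \overline{v_n(x + \rmi k\eta)} \big) \leq 2\chi\big( v_n(x + \rmi k\eta), v_n(x) \big) + \chi\big( v_n(x), \overline{v_n(x)} \big) \lesssim \frac{(2k+1)\eta}{s^2}.
\]
In the limit, $\chi(v(x + \rmi y), \overline{v(x + \rmi y)}) \lesssim y/s^2$ for $0 < y < 1$. Letting $y \to 0$, we see that $\Phi(x) \in \bbR$ almost everywhere.

Next, we show that the boundary values of $\Phi'$ are real. By Egorov's theorem, almost all of $\bbR$ is covered by countably many sets $T$ with the following property: at each $x \in T$, the function $\Phi$ has a real non-tangential limit, and $\Phi'(z) \to \Phi'(x)$ as $z \to x$ in the cone $\abs{\Re z - x} \leq \Im z$, uniformly in $x \in T$. Let $x' \to x$ within $T$. The point $z := (x + x')/2 + \rmi\abs{x - x'}$ lies in both cones, so $\Phi'(x') = \Phi'(x) + o(1)$. Integrating $\Phi'$ along the segments from $x$ to $z$ and from $z$ to $x'$ gives
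\[
    \frac{\Phi(x') - \Phi(x)}{x' - x} \to \Phi'(x).
\]
Hence $\Phi'(x)$ is real at each non-isolated point of $T$, and thus almost everywhere.

Now let $\Psi$ be either of the holomorphic functions $1/\Phi' = z^2a^2/\gamma$ and $\Phi/\Phi' = z^2ac/\gamma$. It is the product of $z^{3/2}(z + \rmi)$ and a function in $\calH^1$. Therefore $\Psi(\cdot + \rmi y)$ converges in $L^1_{\mathrm{loc}}(\bbR)$ to its boundary values, which are real. By Schwarz reflection, $\Psi$ extends to an entire function. Integration along horizontal lines shows that its area integral obeys
\[
    \iint_{\abs{z} < r} \abs{\Psi} \lesssim r^{5/2}(1 + r), \qquad r > 0.
\]
The left-hand side is at least a constant times $\abs{\Psi^{(k)}(0)} r^{k+2}$ for each $k \geq 0$. Letting $r \to 0$ and $r \to \infty$, we conclude that $\Psi$ is a multiple of $z$. So $\Phi$, the quotient of the two choices of $\Psi$, is constant. This contradicts \eqref{eq:Phi}.
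\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For item 1, we translate the two lines to $\bbR \pm \rmi\tau/2$. Consider
\[
    E(z) := \frac{\sin\frac\pi2(z + \rmi\tau)}{z + \rmi\tau} \in \PW_{1/4}^2, \qquad P(z) := E(z + \rmi\tau/2) E(z - \rmi\tau/2), \qquad H := \frac{P - P^*}{2\rmi}.
\]
Write $E = A + \rmi C$ with real $A$ and $C$. These are linearly independent, because $E$ and $E^*$ have different zeroes. Expanding the product $P$ shows that
\[
    \abs{(A + C)(x \pm \rmi\tau/2)}^2 - \abs{(A - C)(x \pm \rmi\tau/2)}^2 = 2H(x), \qquad x \in \bbR.
\]
So phase retrieval fails when $\Lambda$ is the set of real zeroes of $H$.

The quotient $P^*/P$ is a Blaschke product on $\bbC_+$ with the zeroes $2k + \rmi(\tau \pm \tau/2)$, $k \in \bbZ \setminus \{0\}$. The derivative of its argument on $\bbR$ has a positive lower bound. Hence all zeroes of $H$ are real and simple, and $\Lambda$ has bounded gaps. Since $\abs{P^*/P} \to \rme^{-2\pi\tau}$ as $\Im z \to \infty$, we have $\abs{H(z)} \asymp \abs{z}^{-2}\rme^{\pi\abs{\Im z}}$ outside a horizontal strip. If $\tilde H \in \PW_{1/2}^1$ vanishes on $\Lambda$, then $\tilde H/H$ is entire, of exponential type and $O(\abs{z}^2)$ outside the strip. By the Phragm\'en--Lindel\"of principle it is a polynomial, and it is constant because $\tilde H$ is integrable on horizontal lines. Thus $\dft(\Lambda) = 1$.

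For item 2, we use Lemma~\ref{lem:blowdown} to choose integers $N_k \geq 1$ with $\mu_n \geq 2^k$ for $n \geq N_k$, and set
\[
    \ell_n := \sum_{k \geq 1} \frac{2^{-k} N_k}{(n + N_k)^2}, \qquad n \geq 0.
\]
Then $\sum_n \ell_n < \infty$, while $\sum_n \mu_n\ell_n = \infty$ because $\sum_{n \geq N} N/(n + N)^2 \geq 1/2$ for every $N \geq 1$. Moreover, $\epsilon_n' := (\ell_{n-1}/\ell_n)^{1/2} - 1$ lies in $(0,1/n]$. Choosing irrational $\epsilon_n \in (0,\epsilon_n')$ with $\epsilon_n' - \epsilon_n < 2^{-n}$, we obtain an admissible sequence with $L_n \asymp \ell_n$. By Lemma~\ref{lem:defect}, the set $\Lambda := \Lambda_\epsilon$ has defect two. Since $\sum_n \mu_n L_n = \infty$, it follows from \eqref{eq:energy} that
\begin{equation}\label{eq:nosolution}
    W[A,C] \neq H_\epsilon \quad \text{for all real } A,C \in \PW_{1/4}^2.
\end{equation}

Suppose that $F,G \in \PW_{1/4}^2$ have equal moduli on $\bbZ \cup (\Lambda + \rmi\tau)$ and that $F \not\sim G$. The sampling theorem gives $\Delta_0 = 0$, that is, $FF^* = GG^*$. By Theorem~\ref{thm:W} and Lemma~\ref{lem:defect}, $\Delta_\tau = pH_\epsilon$ for a non-zero polynomial $p$ of degree at most one. As $\abs{H_\epsilon(\rmi y)} \gtrsim (y\log y)^{-2}\rme^{\pi y}$ for large $y$ by \eqref{eq:Pi}, Lemma~\ref{lem:edge} shows that $p$ is constant.

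A common zero $u$ of $F$ and $G$ would make $\Delta_\tau$ divisible by $(z + \rmi\tau - u)(z - \rmi\tau - \overline u)$, by \eqref{eq:Delta}. This is impossible, since the zeroes of $H_\epsilon$ are real and simple. So $F$ and $G$ have no common zeroes, and $FF^* = GG^*$ implies that $G$ and $F^*$ have the same zeroes with multiplicity. By Hadamard's theorem, $G = \rme^{2\rmi(\alpha + \beta z)}F^*$ with $\alpha,\beta \in \bbR$. The function
\[
    E := \rme^{-\rmi(\alpha + \beta z)}F = \rme^{\rmi(\alpha + \beta z)}G^*
\]
has its spectrum in two opposite translates of $[-1/4,1/4]$, and hence in this interval itself. Write $E = A + \rmi C$ with real $A,C \in \PW_{1/4}^2$. Then \eqref{eq:W} gives $pH_\epsilon = \Delta_\tau = -4\tau\rme^{-2\beta\tau}W[A,C]$. After multiplying $C$ by a real constant, this contradicts \eqref{eq:nosolution}.
\end{proof}

\begin{remark}
Deleting $k \geq 1$ points from $\frac{1}{4B}\bbZ$ leaves a set of defect $k - 1$, by the sampling theorem. So the result of \cite{W23} fails once four samples are deleted from one bin. It survives the deletion of any one sample from the first bin together with any two from the second. Indeed, for $B = 1/4$ we then have $\Delta_0 = 0$ and $\Delta_\tau(z) = c\sin(\pi z)/((z - k_1)(z - k_2))$, and Lemma~\ref{lem:edge} forces $c = 0$.
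\end{remark}

\begin{remark}
Two questions remain open for square-integrable signals. We do not know whether the bound twelve for sets with unbounded gaps can be lowered to two. We also have no criterion for the sets of small positive defect which Theorem~\ref{thm:main} leaves undecided; Theorem~\ref{thm:sharp} shows that both outcomes occur among them.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AW21} R.~Alaifari and M.~Wellershoff, Uniqueness of STFT phase retrieval for bandlimited functions, \emph{Appl. Comput. Harmon. Anal.} 50 (2021).

\bibitem{AW22} R.~Alaifari and M.~Wellershoff, Phase retrieval from sampled Gabor transform magnitudes: counterexamples, \emph{J. Fourier Anal. Appl.} 28 (2022).

\bibitem{BCE06} R.~Balan, P.~Casazza and D.~Edidin, On signal reconstruction without phase, \emph{Appl. Comput. Harmon. Anal.} 20 (2006).

\bibitem{B31} H.~Bethe, Zur Theorie der Metalle I, \emph{Z. Phys.} 71 (1931).

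\bibitem{BM67} A.~Beurling and P.~Malliavin, On the closure of characters and the zeros of entire functions, \emph{Acta Math.} 118 (1967).

\bibitem{B54} R.~P.~Boas, \emph{Entire Functions}, Academic Press, 1954.

\bibitem{CLS25} T.~Chen, H.~Lu and W.~Sun, Sampling density for Gabor phase retrieval, arXiv:2511.13500.

\bibitem{CLSZ26} T.~Chen, H.~Lu, W.~Sun and Y.~Zhao, STFT phase retrieval with two window functions, arXiv:2602.05210.

\bibitem{DGLT26} J.~de Dios Pont, J.~Greilhuber, L.~Liehr and M.~A.~Taylor, Phase retrieval from a uniformly discrete point set, arXiv:2609.28341.

\bibitem{G07} J.~B.~Garnett, \emph{Bounded Analytic Functions}, revised first edition, Springer, 2007.

\bibitem{GL23} P.~Grohs and L.~Liehr, Injectivity of Gabor phase retrieval from lattice measurements, \emph{Appl. Comput. Harmon. Anal.} 62 (2023).

\bibitem{J14} P.~Jaming, Uniqueness results in an extension of Pauli's phase retrieval problem, \emph{Appl. Comput. Harmon. Anal.} 37 (2014).

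\bibitem{L96} B.~Ya.~Levin, \emph{Lectures on Entire Functions}, American Mathematical Society, 1996.

\bibitem{MTV11} E.~Mukhin, V.~Tarasov and A.~Varchenko, Reality property of discrete Wronski map with imaginary step, arXiv:1102.5368.

\bibitem{PS99} G.~P.~Pronko and Yu.~G.~Stroganov, Bethe equations `on the wrong side of the equator', \emph{J. Phys. A} 32 (1999).

\bibitem{T11} G.~Thakur, Reconstruction of bandlimited functions from unsigned samples, \emph{J. Fourier Anal. Appl.} 17 (2011).

\bibitem{W21} M.~Wellershoff, Injectivity of sampled Gabor phase retrieval in spaces with general integrability conditions, arXiv:2112.10136.

\bibitem{W23} M.~Wellershoff, Sampling at twice the Nyquist rate in two frequency bins guarantees uniqueness in Gabor phase retrieval, \emph{J. Fourier Anal. Appl.} 29 (2023); arXiv:2206.03946.

\bibitem{W25} M.~Wellershoff, On a dense set of functions determined by sampled Gabor magnitude, arXiv:2507.14556.

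\bibitem{YY66} C.~N.~Yang and C.~P.~Yang, One-dimensional chain of anisotropic spin-spin interactions I, \emph{Phys. Rev.} 150 (1966).

\end{thebibliography}

\end{document}
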